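\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{times}

\title{An inverse limit proof of Lecomte's dichotomy for analytic digraphs of infinite dimension.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Aw}{\mathbb{A}_\omega}
\newcommand{\step}{\medskip\noindent$\bullet$\ }
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\fin}{\hfill$\square$\medskip}

\begin{document}

\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{{\it 2020 Mathematics Subject Classification.} Primary: 03E15, Secondary: 54H05}
\footnotetext{{\it Keywords and phrases.} Borel chromatic number, infinite dimension, inverse limit}}

\noindent{\bf Abstract.} We give a short proof of Lecomte's extension of the Kechris-Solecki-Todor\v cevi\'c dichotomy to infinite dimension. The homomorphism is the limit of an inverse system of Polish spaces, each of which parametrizes edges on the previous one. We use no effective descriptive set theory, no transfinite recursion, and no separate approximation of the edges. The same idea also gives a short proof of the Baire-measurable version of the dichotomy.

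\section{Introduction.}

Our descriptive set theoretic notation follows [K]. This note is about Borel colorings, with countably many colors, of relations of infinite arity.

\head{Notation.} Let $A\subseteq X^\omega$ and $A'\subseteq Y^\omega$. The elements of $A$ are called \underline{edges}. A map $u:X\to Y$ is a \underline{homomorphism} from $[X,A]$ into $[Y,A']$ if $(u(x_i))_{i\in\omega}\in A'$ whenever $(x_i)_{i\in\omega}\in A$. We write $[X,A]\preceq_c[Y,A']$ when there is a continuous homomorphism, and we use $\preceq_B$ and $\preceq_{Bm}$ for Borel and Baire-measurable ones. Let $\Delta^\omega(\omega)$ be the set of constant sequences of natural numbers. Thus $[X,A]\preceq_B[\omega,\neg\Delta^\omega(\omega)]$ means that some Borel map $c:X\to\omega$ is constant on no edge.

\medskip
Fix sequences $s_n\in\omega^n$, for $n\in\omega$, such that every element of $\omega^{<\omega}$ is an initial segment of some $s_n$. Any choice will do, in particular the one made in [L]. Let
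$$\Aw:=\{(s_ni\gamma)_{i\in\omega}\mid n\in\omega,\ \gamma\in\omega^\omega\},\qquad
\G:=\{\alpha\in\omega^\omega\mid s_n0\subseteq\alpha\ \text{for infinitely many }n\}.$$
The set $\G$ is the intersection of the dense open sets $\bigcup_{n\geq m}N_{s_n0}$, so it is a dense $G_\delta$.

\medskip
Kechris, Solecki and Todor\v cevi\'c [K-S-T] characterized the analytic graphs of uncountable Borel chromatic number. We reprove the infinite-dimensional form of their result, which is the main theorem of [L] (Theorem 1.6 there).

\begin{thm} (Lecomte) For every Polish space $X$ and every analytic $A\subseteq X^\omega$, one and only one of these statements is true:\smallskip

\noindent (a) $[X,A]\preceq_B[\omega,\neg\Delta^\omega(\omega)]$.\smallskip

\noindent (b) $[\G,\Aw\cap\G^\omega]\preceq_c[X,A]$.
\end{thm}

The closest earlier work uses the following three methods.

\medskip
\noindent - The proof in [L] uses the Gandy-Harrington topology. It builds ${\it\Sigma}^1_1$ sets for the vertices and for the edges, and has to keep both families uniformly ${\it\Sigma}^1_1$.

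\medskip
\noindent - Miller [M1] gave a classical proof, together with strengthenings of the theorem. His method compares finite approximations with configurations realizing them, and discards terminal approximations by a transfinite recursion. For accounts in finite dimension, see [dR-M, \S1] and [M2, \S3].

\medskip
\noindent - For graphs, Bernshteyn [B] replaced this recursion with a $\sigma$-ideal on the space of homomorphisms from a finite graph. Such a homomorphism assigns a point to each vertex, and a witness of membership in $A$ to each edge. We rely on the presentation of this method by Matos-Wiederhold [MW], who adapts it to the $L_0$ dichotomy.

\medskip
As $A$ need not be closed, all three methods follow each edge $(s_nit)_i$, with $t$ finite, through the later stages of the construction. They take one limit for the vertices and another for the edges, and then match the two.

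Our proof removes this bookkeeping. Starting from $Z_0=X$, we pull $A$ back to a space $Z_n$, parametrize the resulting set of edges, and let $Z_{n+1}$ be a suitable open piece of the parameter space. This gives maps $g^n_i:Z_{n+1}\to Z_n$, sending an edge to its $i$-th vertex. Each $\alpha\in\G$ selects an inverse sequence
$$X=Z_0\xleftarrow{\ g^0_{\alpha(0)}\ }Z_1\xleftarrow{\ g^1_{\alpha(1)}\ }Z_2\xleftarrow{\ g^2_{\alpha(2)}\ }\cdots$$
whose limit is a single point, and we send $\alpha$ to the coordinate of this point in $X$. The sequences selected by the vertices of $(s_ni\gamma)_{i\in\omega}$ coincide from $Z_{n+1}$ on. So they determine the same point of $Z_{n+1}$, and this point already is the required edge. We need no auxiliary graphs on $\omega^n$, no spaces of homomorphisms and no data indexed by edges.

This organization of the argument is our contribution, and the other ingredients are known. Lemma 2.1 is the usual category argument of [K-S-T] and [L]. Lemma 2.3 is an instance of the first reflection theorem. Condition (1) in Section 3 is a variant of Bernshteyn's largeness, and the claim preserving it is the gluing argument common to the three methods above. The idea of controlling diameters only at the sequences $s_n0$ is Lecomte's.

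\medskip
By [L, Theorem 1.5], the domain $\G$ in Theorem 1.1 cannot be enlarged to $\omega^\omega$. This becomes possible if we ask only for Baire measurability [L, Theorem 1.7], and inverse systems shorten that proof as well.

\begin{thm} (Lecomte) Theorem 1.1 remains true if (b) is replaced with $[\omega^\omega,\Aw]\preceq_{Bm}[X,A]$.
\end{thm}

Besides basic Baire category and the closure properties of analytic sets [K, 14.4], we use only Novikov's separation theorem [K, 28.5]: {\it if countably many analytic subsets of a Polish space have empty intersection, then they have Borel supersets with empty intersection.} The case of two sets is Lusin's separation theorem.

\section{Two general lemmas.}

\begin{lem} If $M\subseteq\omega^\omega$ has the Baire property and is not meager, then $\Aw\cap M^\omega\neq\emptyset$.
\end{lem}

\noindent{\bf Proof.} The set $M$ is comeager in some basic open set, and hence in some $N_{s_n}$. So $\{\gamma\in\omega^\omega\mid s_ni\gamma\in M\}$ is comeager for each $i\in\omega$. Any $\gamma$ lying in all these sets gives an edge $(s_ni\gamma)_{i\in\omega}\in M^\omega$.\fin

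From now on, $X$ is a Polish space and $A\subseteq X^\omega$ is analytic.

\begin{defi} A set $C\subseteq X$ is \underline{discrete} if $A\cap C^\omega=\emptyset$. It is \underline{small} if it is a countable union of Borel discrete sets.
\end{defi}

Small sets are Borel, and a countable union of small sets is small. Statement (a) says exactly that $X$ is small: given a sequence of Borel discrete sets covering $X$, color each point with the least index of a set containing it.

\begin{lem} Every analytic discrete set $C$ is contained in a Borel discrete set.
\end{lem}

\noindent{\bf Proof.} Let $p_i:X^\omega\to X$ be the $i$-th projection. The analytic sets $A,p_0^{-1}(C),p_1^{-1}(C),\dots$ have empty intersection, so Novikov's theorem gives Borel sets $D_i\supseteq p_i^{-1}(C)$ with $A\cap\bigcap_iD_i=\emptyset$. The analytic set $P:=\bigcup_ip_i[X^\omega\setminus D_i]$ is disjoint from $C$, and every edge has a coordinate in $P$. By Lusin's theorem some Borel set contains $C$ and misses $P$. This set is discrete.\fin

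\section{The proof of the dichotomy.}

\noindent{\bf Proof of Theorem 1.1.} If $c$ witnessed (a) and $u$ witnessed (b), then some fiber of $c\circ u$ would be a non-meager Borel subset of $\omega^\omega$ containing no edge of $\Aw$, contrary to Lemma 2.1. So we assume that $X$ is not small, and we prove (b).

\step We will define Polish spaces $Z_0=X,Z_1,Z_2,\dots$, each with a complete compatible metric, and continuous maps $g^n_i:Z_{n+1}\to Z_n$, for $n,i\in\omega$. For $s\in\omega^n$ and $k\leq n$, let
$$\pi^k_s:=g^k_{s(k)}\circ g^{k+1}_{s(k+1)}\circ\dots\circ g^{n-1}_{s(n-1)}:Z_n\to Z_k$$
(the identity if $k=n$), and let $\pi_s:=\pi^0_s:Z_n\to X$. A point $z\in Z_n$ \underline{avoids} a set $B\subseteq X$ if $\pi_s(z)\notin B$ for all $s\in\omega^n$. We require, for every $n$:
$$\begin{array}{ll}
(1) & \text{every small set is avoided by some point of }Z_n,\\[5pt]
(2) & (\pi_{s_ni}(z))_{i\in\omega}\in A\ \text{ for all }z\in Z_{n+1},\\[5pt]
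(3) & \operatorname{diam}(\pi^k_{s_n0}[Z_{n+1}])\leq2^{-n}\ \text{ for all }k\leq n.
\end{array}$$

\step We first deduce (b) from these conditions. Let $\alpha\in\G$ and $k\in\omega$. The closed sets
$$F^k_n(\alpha):=\overline{\pi^k_{\alpha|n}[Z_n]}\subseteq Z_k\qquad(n\geq k)$$
decrease with $n$, and are nonempty by (1). Their diameters tend to $0$ by (3), since $\alpha|(n+1)=s_n0$ for infinitely many $n$. Let $u_k(\alpha)$ be their unique common point.

The map $u_0:\G\to X$ is continuous, since $u_0(\beta)\in F^0_n(\alpha)$ whenever $\beta\in\G$ extends $\alpha|n$. Moreover,
$$u_0(\alpha)=\pi_{\alpha|k}(u_k(\alpha)),$$
because the continuous map $\pi_{\alpha|k}$ sends $F^k_n(\alpha)$ into $F^0_n(\alpha)$ for all $n\geq k$.

Now let $(s_ni\gamma)_{i\in\omega}\in\G^\omega$. The definition of $u_k(\alpha)$ does not involve $\alpha|k$, so $z:=u_{n+1}(s_ni\gamma)$ does not depend on $i$. Thus $(u_0(s_ni\gamma))_{i\in\omega}=(\pi_{s_ni}(z))_{i\in\omega}$, which is in $A$ by (2). So $u_0$ witnesses (b).

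\step We now define the spaces and the maps. Condition (1) holds for $Z_0$ because $X$ is not small. Suppose that the system is defined up to $Z_n$, and that $Z_n$ satisfies (1). Consider the analytic set
$$E:=\{(z_i)_{i\in\omega}\in Z_n^\omega\mid(\pi_{s_n}(z_i))_{i\in\omega}\in A\}.$$

\noindent{\bf Claim.} {\it For every small $B$, there is $(z_i)_{i\in\omega}\in E$ such that each $z_i$ avoids $B$.}

\medskip
Let $W\subseteq Z_n$ be the Borel set of points avoiding $B$. If $E\cap W^\omega=\emptyset$, then the analytic set $\pi_{s_n}[W]$ is discrete, so by Lemma 2.3 it lies in a Borel discrete set $D$. A point avoiding $B$ then fails to avoid $D$. So no point of $Z_n$ avoids the small set $B\cup D$. This contradicts (1), and proves the claim.

\medskip
As $E$ is analytic, there are a Polish space $Z$ and continuous maps $g^n_i:Z\to Z_n$ such that $z\mapsto(g^n_i(z))_{i\in\omega}$ maps $Z$ onto $E$. For the moment, let $Z$ play the role of $Z_{n+1}$, so that $\pi_{si}=\pi_s\circ g^n_i$ for $s\in\omega^n$. Then (2) holds by the definition of $E$. Also, $z$ avoids $B$ if and only if every $g^n_i(z)$ does, so $Z$ satisfies (1) by the claim.

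Condition (3) concerns only $n+1$ continuous maps on $Z$. So $Z$ is covered by countably many open sets $O_j$, each satisfying (3) in place of $Z_{n+1}$. One of them satisfies (1). Otherwise, for each $j$ there would be a small set $B_j$ avoided by no point of $O_j$, and no point of $Z$ would avoid the small set $\bigcup_jB_j$. We let $Z_{n+1}$ be such an $O_j$, give it any complete compatible metric, and restrict the maps $g^n_i$ to it.\fin

\noindent{\bf Remark.} The same argument proves the dichotomy in each finite dimension $d\geq2$ ([K-S-T] and [L, Theorem 1.4]). Let $i$ range over $d$, take $s_n\in d^n$, and require the bound in (3) for all $s\in d^{n+1}$ instead of only $s_n0$. This still concerns finitely many maps, and $u_0$ is then defined on all of $d^\omega$.

\section{The Baire-measurable version.}

This section is not needed for Theorem 1.1. As in [L], we keep the continuous homomorphism on an invariant comeager set, and treat the remaining classes one by one with the axiom of choice. An inverse system with surjective maps replaces the study of paths in acyclic graphs made there.

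\head{Proof of Theorem 1.2.} The two statements are again incompatible by Lemma 2.1. Suppose that (a) fails, and let $u:\G\to X$ be given by Theorem 1.1.

\step Call two elements of $\omega^\omega$ equivalent if they differ in finitely many coordinates. Each edge of $\Aw$ lies within one class. The set
$$H:=\{\alpha\in\omega^\omega\mid\text{for each }i\text{, there are infinitely many }n\text{ with }s_ni\subseteq\alpha\}\subseteq\G$$
is a dense $G_\delta$. So is the union $G$ of the classes contained in $H$, because the classes are the orbits of a countable group of homeomorphisms (generated by the transpositions of two values in one coordinate). Let $Y:=u[G]$. Then
$$\text{for all }y\in Y\text{ and }i\in\omega\text{, there is }(y_j)_{j\in\omega}\in A\cap Y^\omega\text{ with }y_i=y.\eqno(*)$$
Indeed, write $y=u(s_ni\gamma)$ with $s_ni\gamma\in G$, and take $y_j:=u(s_nj\gamma)$.

\step We define a new system, without topology, using the notation $\pi^k_s$, $\pi_s$ of Section 3. Let
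$$Z_0:=Y,\qquad Z_{n+1}:=\{(z_j)_{j\in\omega}\in Z_n^\omega\mid(\pi_{s_n}(z_j))_{j\in\omega}\in A\},$$
and let $g^n_i$ be the $i$-th projection. Condition (2) holds. By induction on $n$, every $g^n_i$ is onto. Indeed, given $z\in Z_n$, apply $(*)$ to $\pi_{s_n}(z)$ and $i$. The map $\pi_{s_n}:Z_n\to Y$ is onto by the induction hypothesis, so the $y_j$ have preimages $z_j$, and we can take $z_i=z$.

\step For each class $K$ disjoint from $G$, choose $\beta\in K$ and, by surjectivity, points $z_m\in Z_m$ with $z_m=g^m_{\beta(m)}(z_{m+1})$ for all $m$. If $\alpha\in K$, then $\pi_{\alpha|m}(z_m)$ has the same value for all large $m$. Call this value $v(\alpha)$. Let $(s_ni\gamma)_{i\in\omega}$ be an edge in $K$, and take $m>n$ such that its vertices agree with $\beta$ from $m$ on. The point $z:=\pi^{n+1}_{(s_ni\gamma)|m}(z_m)$ does not depend on $i$, and $v(s_ni\gamma)=\pi_{s_ni}(z)$. By (2), $v$ sends this edge into $A$.

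Finally, let $v:=u$ on $G$. Then $v$ is a homomorphism from $[\omega^\omega,\Aw]$ into $[X,A]$. It is Baire-measurable because its restriction to the comeager set $G$ is continuous.\fin

\section{References.}

\noindent [B]\ \ A. Bernshteyn, note on the $G_0$-dichotomy, 2024 (cited after [MW])

\noindent [dR-M]\ \ N. de Rancourt and B. D. Miller, The Feldman-Moore, Glimm-Effros, and Lusin-Novikov theorems over quotients, arXiv:2105.05374

\noindent [K]\ \ A. S. Kechris, {\it Classical Descriptive Set Theory}, Springer-Verlag, 1995

\noindent [K-S-T]\ \ A. S. Kechris, S. Solecki and S. Todor\v cevi\'c, Borel chromatic numbers, {\it Adv. Math.} 141 (1999), 1-44

\noindent [L]\ \ D. Lecomte, A dichotomy characterizing analytic digraphs of uncountable Borel chromatic number in any dimension, {\it Trans. Amer. Math. Soc.} 361 (2009), 4181-4193

\noindent [M1]\ \ B. D. Miller, Dichotomy theorems for countably infinite dimensional analytic hypergraphs, {\it Ann. Pure Appl. Logic} 162 (2011), 561-565

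\noindent [M2]\ \ B. D. Miller, Two generalizations of the $\mathbb{G}_0$ dichotomy, arXiv:2610.25587

\noindent [MW]\ \ T. Matos-Wiederhold, A concise proof of the $L_0$ dichotomy, arXiv:2604.02589

\end{document}
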